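\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem*{remark}{Remark}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Strict monotonicity of the Bergman kernel]
{Strict monotonicity of the Bergman kernel,\\ flat line bundles,\\
and critical points of Green's function}
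\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of B.-Y.~Chen: deleting a closed nonpolar set from a
planar domain strictly increases the Bergman kernel at every remaining point.
The conclusion holds on every Riemann surface, for forms with values in any
flat Hermitian line bundle, and the difference of the two kernels is strictly
positive definite. It fails for subharmonic weights, and for nested bounded
pseudoconvex domains in $\C^2$.

The question reduces to one about the zeros of a complex-valued harmonic
section with meromorphic singularities. We show that these zeros are isolated,
by continuing a Schwarz reflection to a global correspondence and applying the
maximum principle on its graph. In particular, a given point is critical for
Green's function only for a discrete set of poles.
\end{abstract}

\maketitle

\section{Introduction}

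For an open set $\Omega\subset\C^n$, let $A^2(\Omega)$ be the space of square
integrable holomorphic functions on $\Omega$. On the diagonal, its reproducing
kernel is
\[
K_\Omega(z)=\sup\{|f(z)|^2:\ f\in A^2(\Omega),\ \|f\|\le1\}.
\]
Thus the kernel can only increase when $\Omega$ shrinks. In one variable the
sets whose deletion has no effect are known. A closed set is removable for
square integrable holomorphic functions exactly when it is polar
\cite{Carleson}. Deleting a nonpolar set therefore changes the kernel
somewhere, but this leaves open whether the change can be seen at a prescribed
point.

B.-Y.~Chen \cite[\S1.3]{Chen} has conjectured that it always can: if $E$ is a
closed nonpolar subset of a domain $\Omega\subset\C$, then
$K_\Omega(z)<K_{\Omega\setminus E}(z)$ for every $z\in\Omega\setminus E$.
He proves the inequality when $E$ has positive area and $K_\Omega>0$, and he
proves the conjecture for simply connected $\Omega\ne\C$. A related one-point
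rigidity theorem is due to Dong and Treuer \cite{DongTreuer}: a planar domain
of finite area whose kernel equals the reciprocal of the area at some point is
a disc less a closed polar set. To our knowledge the conjecture has been open
for multiply connected domains. We prove it with no assumption on connectivity
or on the boundary.

\begin{theorem}\label{thm:planar}
Let $\Omega\subset\C$ be a domain and $E\subsetneq\Omega$ a relatively closed
subset. The following are equivalent:
\begin{enumerate}
\item $E$ is polar.
\item $K_{\Omega\setminus E}(z)=K_\Omega(z)$ for every $z\in\Omega\setminus E$.
\item $K_{\Omega\setminus E}(z)=K_\Omega(z)$ for some $z\in\Omega\setminus E$.
\end{enumerate}
\end{theorem}

Planarity plays no role in the proof, and point evaluation may be replaced by
any \emph{point functional}, that is, any finite linear combination of values
and derivatives at finitely many points. Let $L$ be a flat Hermitian line
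bundle over a Riemann surface $X$. For open $Y\subset X$, write $\|\ell\|_Y$
for the norm of a point functional $\ell$ on the space of square integrable
holomorphic $L$-valued $1$-forms on $Y$. Precise definitions are in
\S\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Let $X$ be a connected Riemann surface, $L$ a flat Hermitian line bundle over
$X$, and $E\subset X$ a closed nonpolar set. Then
\[
\|\ell\|_X<\|\ell\|_{X\setminus E}
\]
for every nontrivial point functional $\ell$ supported in $X\setminus E$.
\end{theorem}

In particular, in the planar case with $E$ nonpolar, the matrix
$\big(K_{\Omega\setminus E}(a_i,a_j)-K_\Omega(a_i,a_j)\big)$ is positive
definite for any distinct points $a_1,\dots,a_m\in\Omega\setminus E$.

Write $K_{\Omega,\varphi}$ for the kernel associated with the norm
$(\int_\Omega|f|^2e^{-\varphi})^{1/2}$. Theorem~\ref{thm:general} covers every
harmonic weight $\varphi$. In physical terms, the holes of $\Omega$ may carry
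arbitrary Aharonov--Bohm fluxes \cite{AB}, so long as there is no magnetic
field in $\Omega$ itself. That proviso cannot be dropped, and as a consequence
the conjecture does not extend to pseudoconvex domains in higher dimensions.

\begin{theorem}\label{thm:example}
There exist an annulus $\Omega\subset\C$, a radial segment $E\subset\Omega$, a
point $a\in\Omega\setminus E$ and a continuous subharmonic function $\varphi$
on $\Omega$ such that
$K_{\Omega\setminus E,\varphi}(a)=K_{\Omega,\varphi}(a)$.
There exist bounded pseudoconvex domains
$\mathcal H'\subset\mathcal H\subset\C^2$, with $\mathcal H\setminus\mathcal H'$
not pluripolar, whose Bergman kernels agree at a point of $\mathcal H'$.
\end{theorem}

The difficulty in Theorem~\ref{thm:planar} is best seen through Green's
function $G$, which is tied to the Bergman kernel by Schiffer's formula
\cite{Schiffer}. Equality at $a$ forces $a$ to be a critical point of
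$G(\cdot,w)$ for a nonpolar set of poles $w\in E$. On a simply connected
domain there are no critical points. On a multiply connected domain there are,
and they move with the pole; see Gustafsson and Sebbar \cite{GS} for a study
of their motion. What must be excluded is that one of them stays fixed while
the pole traverses an arc.

The function $w\mapsto\partial_zG(w,z)|_{z=a}$ is complex-valued and harmonic,
with a simple pole at $a$. It is the basic example of what we call a dipole
potential (Definition~\ref{def:dipole}). The substance of
Theorem~\ref{thm:general} is the following statement.

\begin{theorem}\label{thm:zeros}
Let $X$ be a connected noncompact Riemann surface, and let $H$ be a dipole
potential on $X$, with values in a flat Hermitian line bundle, which vanishes
at infinity. Then the zeros of $H$ have no accumulation point in $X$.
\end{theorem}

\begin{corollary}\label{cor:green}
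Let $X$ be a connected Riemann surface with Green's function $G$, and let
$a\in X$. The set of $w\ne a$ such that $a$ is a critical point of
$G(\cdot,w)$ has no accumulation point in $X$.
\end{corollary}

Theorem~\ref{thm:zeros} also gives a quantitative form of the conjecture, in
terms of the logarithmic capacity $\capa$.

\begin{proposition}\label{prop:quant}
Let $\Omega\subset\C$ be a bounded domain, $a\in\Omega$, and
$T\subset\Omega\setminus\{a\}$ a compact set. There exist $c>0$ and
$N<\infty$ such that for every compact $E\subset T$,
\[
K_{\Omega\setminus E}(a)-K_\Omega(a)\ge c\,\capa(E)^N .
\]
\end{proposition}

To prove Theorem~\ref{thm:zeros} we suppose that $H$ vanishes on an arc, so
that it is odd under reflection in that arc. The reflection is defined only
locally, but it satisfies an equation involving the globally defined
meromorphic quotient $\ov{H_{\bar z}}/H_z$. It therefore continues to a
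correspondence that preserves $|H|$. Since the correspondence reverses
orientation, it cannot reach the poles of $H$, and the maximum principle then
forces $H\equiv0$.

Several ingredients are classical. For Green's function the quotient above is
essentially the ratio of the Bergman kernel to its adjoint kernel
\cite{BergmanSchiffer}. Reflection has long been used to study the curves on
which harmonic functions vanish; see for instance \cite{FNS}. Measures of
finite energy and their Cauchy transforms are used as in \cite{Carleson} and
\cite{Chen}. When the bundle has holonomy of infinite order, the graph of the
correspondence need not be closed, and we treat its closure as a local maximum
set, in the spirit of \cite{Slodkowski}.

Section~\ref{sec:prelim} fixes notation and expresses $\|\ell\|_Y$ through a
Dirichlet principle. Section~\ref{sec:basic} collects the inequalities that we
need. The examples of Theorem~\ref{thm:example} are constructed in
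Section~\ref{sec:example}. Theorem~\ref{thm:zeros} and
Corollary~\ref{cor:green} are proved in Section~\ref{sec:zeros}. We deduce
Theorems~\ref{thm:planar} and \ref{thm:general} in
Section~\ref{sec:reduction}, and Proposition~\ref{prop:quant} in
Section~\ref{sec:quant}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flat bundles and point functionals}
Throughout, $X$ is a connected Riemann surface, $\D$ is the unit disc, and
$dA$ is area measure in a local coordinate. A coordinate disc is the preimage
of $\D$ under a chart whose range contains $\ov\D$. A closed set $E\subset X$
is nonpolar if some coordinate disc contains a compact subset of $E$ that
carries a probability measure of finite logarithmic energy. For planar
potential theory we refer to \cite{Ransford}.

A \emph{flat Hermitian line bundle} is a holomorphic line bundle $L$ with a
Hermitian metric of zero curvature. Locally it has holomorphic frames of
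length one, which we call \emph{unit frames}. Two unit frames differ by a
locally constant factor of modulus one. We always compute in unit frames. In
this way $d$, $\partial$, $\dbar$ and harmonicity make sense for sections. The
dual bundle $L^*$ is flat as well. If $\varphi$ is harmonic, the trivial
bundle with the metric $e^{-\varphi}$ is flat.

For $1$-forms we use the conformally invariant norm
\[
\|\xi\,dz+\eta\,d\bar z\|^2=\int(|\xi|^2+|\eta|^2)\,dA .
\]
For an open set $Y\subset X$, not necessarily connected, $A^2(Y,L)$ denotes
the space of holomorphic $L$-valued $(1,0)$-forms on $Y$ of finite norm.

Let $A=\{a_1,\dots,a_m\}\subset X$ be a nonempty finite set. For each $i$ let
$p_i$ be a meromorphic section of $L^*$ near $a_i$, with a pole at $a_i$. A
\emph{nontrivial point functional} supported on $A$ is a functional
\begin{equation}\label{eq:ell}
\ell(f)=\sum_{i=1}^m\Res_{a_i}(p_if).
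\end{equation}
Every nontrivial finite linear combination of values and derivatives of the
coefficient of $f$ has this form. If $A\subset Y$, then $\|\ell\|_Y$ is the
norm of $\ell$ on $A^2(Y,L)$. When $Y\subset\C$, $L$ is trivial and
$\ell(f\,dz)=f(a)$, we have $\|\ell\|_Y^2=K_Y(a)$.

\subsection{A Dirichlet principle}
Choose a smooth section $P$ of $L^*$ over $X\setminus A$ which equals $p_i$
near each $a_i$ and vanishes outside a compact subset of $X$. Put
$\alpha=\dbar P$ on $X\setminus A$ and $\alpha=0$ on $A$. This is a smooth
$(0,1)$-form with compact support.

\begin{lemma}\label{lem:dirichlet}
Let $Y$ be an open set containing $A$ and the support of $P$. Then
\[
\pi\|\ell\|_Y=\inf\{\|\alpha+\dbar v\|:\ v\in C_c^\infty(Y,L^*)\}.
\]
\end{lemma}

\begin{proof}
If $f=f_0\,dz$ in a unit frame of $L$, let $\bar f=\ov{f_0}\,d\bar z$ in the
dual frame. This is a well-defined $L^*$-valued $(0,1)$-form with the same
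norm as $f$. By Stokes' theorem,
$\ell(f)=-\pi^{-1}\langle\alpha,\bar f\rangle$ for $f\in A^2(Y,L)$. By Weyl's
lemma, the forms $\bar f$ with $f\in A^2(Y,L)$ make up the orthogonal
complement of $\dbar C_c^\infty(Y,L^*)$ among the square integrable
$(0,1)$-forms on $Y$. Hence $\pi\|\ell\|_Y$ is the distance from $\alpha$ to
$\dbar C_c^\infty(Y,L^*)$.
\end{proof}

\subsection{Dipole potentials}

\begin{definition}\label{def:dipole}
A \emph{dipole potential} with poles $A$ is a harmonic section $H$ of a flat
Hermitian line bundle over $X\setminus A$, the bundle being defined on all of
$X$, with the following property. Near each $a_i$, the section $H$ is the sum
of a meromorphic section with a pole at $a_i$ and a section that is harmonic
across $a_i$.
\end{definition}

The function $|H|$ is subharmonic on $X\setminus A$ and tends to infinity at
$A$. Since $H$ is real analytic and $X\setminus A$ is connected, $H$ does not
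vanish identically on any nonempty open set.

Suppose now that $X$ is noncompact. By a \emph{system of discs} we mean a
union $B$ of coordinate discs, one centered at each $a_i$, with disjoint
closures. Given $B$, let $X_1\Subset X_2\Subset\cdots$ be an exhaustion of $X$
by smoothly bounded domains containing $\ov B$, and put
$U_j=X_j\setminus\ov B$. Let $u_j\ge0$ be the solution of
\begin{equation}\label{eq:uj}
\Delta u_j=0\ \text{ in }U_j,\qquad u_j=0\ \text{ on }\partial B,\qquad
u_j=|H|\ \text{ on }\partial X_j .
\end{equation}

\begin{definition}\label{def:vanish}
$H$ \emph{vanishes at infinity} if $u_j\to0$ pointwise on $X\setminus\ov B$,
for every system of discs and every such exhaustion.
\end{definition}

This does not require $|H|$ to tend to zero at every point of the ideal
boundary. Irregular boundary points and parabolic surfaces are thus allowed.

\section{Basic inequalities}\label{sec:basic}

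The first lemma is the flat case of the Bochner--Kodaira identity and of
Kato's inequality \cite{Kato}.

\begin{lemma}\label{lem:flat}
If $v$ is a smooth section of a flat Hermitian line bundle, then
$\big|d|v|\big|\le|dv|$ almost everywhere. If $v$ has compact support, then
$\|dv\|^2=2\|\dbar v\|^2$.
\end{lemma}

\begin{proof}
In a unit frame, the first assertion is the usual inequality for
complex-valued functions. The $1$-form $\bar v\,dv$ does not depend on the
unit frame, and
$d(\bar v\,dv)=(|v_z|^2-|v_{\bar z}|^2)\,d\bar z\wedge dz$. Stokes' theorem
gives $\|\partial v\|=\|\dbar v\|$.
\end{proof}

For a probability measure $\nu$ with compact support in $\D$, put
\[
I(\nu)=\iint\log\frac4{|x-y|}\,d\nu(x)\,d\nu(y).
\]

\begin{lemma}\label{lem:trace}
Suppose that $I(\nu)<\infty$.
\begin{enumerate}
\item If $u\in W_0^{1,2}(\D)$ is continuous near $\supp\nu$, then
$\int|u|\,d\nu\le CI(\nu)^{1/2}\|\dbar u\|$, where $C$ is an absolute constant.
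\item If $u\in C^1(\ov\D)$, then
$\int|u|\,d\nu\le C_\nu\|u\|_{W^{1,2}(\D)}$.
\item If $u\in C^1(\ov\D)$ vanishes on $\supp\nu$, then
$\|u\|_{L^2(\D)}\le C_\nu\|du\|_{L^2(\D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After extending $u$ by zero and mollifying, it suffices to prove (1) for
$u\in C_c^\infty(2\D)$. The Cauchy--Pompeiu formula gives
\[
\int|u|\,d\nu\le\frac1\pi\int_{2\D}|u_{\bar z}(z)|
\Big(\int\frac{d\nu(x)}{|z-x|}\Big)\,dA(z).
\]
Now apply the Cauchy--Schwarz inequality and the elementary bound
\[
\int_{2\D}\frac{dA(z)}{|z-x||z-y|}\le C\log\frac4{|x-y|},\qquad x,y\in\D .
\]
Assertion (2) follows on multiplying $u$ by a cutoff function equal to $1$
near $\supp\nu$. For (3), let $\mu$ be the mean of $u$ over $\D$. By (2) and
the Poincar\'e inequality, $|\mu|=\int|u-\mu|\,d\nu\le C_\nu\|du\|$. A second
use of the Poincar\'e inequality finishes the proof.
\end{proof}

We shall also use the Poincar\'e inequality in the following form. If
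$\Delta_0$ is a coordinate disc and $T\subset X$ is compact, then for sections
$v\in W^{1,2}_{\rm loc}$,
\begin{equation}\label{eq:chain}
\|v\|_{L^2(T)}\le C\big(\|v\|_{L^2(\Delta_0)}+\|dv\|_{L^2(X)}\big).
\end{equation}
Here the $L^2$ norms of sections refer to any fixed smooth area form. To prove
\eqref{eq:chain}, join $\Delta_0$ to the points of $T$ by finitely many chains
of overlapping coordinate discs.

The next lemma shows that a limit of compactly supported sections of bounded
energy vanishes at infinity. For functions this is a form of the Royden
decomposition; compare \cite{AhlforsSario}.

\begin{lemma}\label{lem:royden}
Let $X$ be noncompact, let $P$ be as in \S\ref{sec:prelim}, and let $H$ be a
dipole potential with poles $A$ and values in $L^*$. Suppose that there are
$v_n\in C_c^\infty(X,L^*)$ such that $\sup_n\|dv_n\|<\infty$ and
$P+v_n\to H$ in $L^2_{\rm loc}(X\setminus A)$. Then $H$ vanishes at infinity.
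\end{lemma}

\begin{proof}
Fix $B$ and $(X_j)$. Let $\chi\ge0$ be a smooth function which is $0$ near
$\ov B$ and $1$ outside a compact subset of $X_1$. Put $t=\chi|H|$ and
$t_n=\chi|P+v_n|$. Each $t_n$ is Lipschitz, with compact support in
$X\setminus\ov B$. By Lemma~\ref{lem:flat}, and because $P+v_n$ is bounded in
$L^2(\supp d\chi)$, the norms $\|dt_n\|$ are bounded. Since $t_n\to t$ in
$L^2_{\rm loc}$, it follows that $dt\in L^2(X)$ and that $dt_n\to dt$ weakly.

Let $\mathcal W_j=\{du:u\in W_0^{1,2}(U_j)\}$, regarded as a closed subspace
of the square integrable $1$-forms on $X$. These subspaces increase with $j$,
and each $dt_n$ belongs to one of them. A closed subspace is weakly closed, so
$\dist(dt,\mathcal W_j)\to0$.

The function $t$ is Lipschitz on $\ov{U_j}$ and has the boundary values
prescribed in \eqref{eq:uj}. Extend $u_j$ to $X$ by setting $u_j=t$ outside
$U_j$. Then $d(t-u_j)\in\mathcal W_j$, while $du_j\perp\mathcal W_j$ because
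$u_j$ is harmonic in $U_j$. Therefore
\[
\|du_j\|=\dist(dt,\mathcal W_j)\to0 .
\]
Since $u_j=0$ on $B$, \eqref{eq:chain} shows that $u_j\to0$ in
$L^2_{\rm loc}(X)$. The mean value property gives pointwise convergence on
$X\setminus\ov B$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $H$ vanishes at infinity and $B$ is a system of discs, then
$|H|\le\max_{\partial B}|H|$ on $X\setminus B$.
\end{lemma}

\begin{proof}
By the maximum principle, $|H|\le\max_{\partial B}|H|+u_j$ on $U_j$. Let
$j\to\infty$.
\end{proof}

\section{Construction of a subharmonic weight}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The idea is to glue two
boundary arcs of a flat disc to each other. The result is an annulus whose
curvature is positive and concentrated on the seam, and on which the mean
value property of the disc survives.

Let
\[
\Omega=\{e^{-1}<|z|<e\},\qquad E=\Omega\cap(-\infty,0),\qquad a=1 .
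\]
The principal branch of the logarithm maps $\Omega\setminus E$ onto the
rectangle $Q=\{x+iy:|x|<1,\ |y|<\pi\}$. Let $g\colon Q\to\D$ be the conformal
map with $g(0)=0$ and $g'(0)>0$. By uniqueness,
$g(\bar\zeta)=\ov{g(\zeta)}$.

By Schwarz reflection, $g$ extends holomorphically across the four open sides,
and $g'\ne0$ on them. Near a corner $\zeta_0$ it is a holomorphic function of
$(\zeta-\zeta_0)^2$. Hence $g'$ is bounded on $Q$. On $\Omega\setminus E$ put
\[
\Psi=g\circ\log,\qquad\varphi=-\log|\Psi'|^2 .
\]
Then $\varphi$ is harmonic and bounded below on $\Omega\setminus E$.

\begin{lemma}\label{lem:weight}
$\varphi$ extends to a continuous subharmonic function on $\Omega$.
\end{lemma}

\begin{proof}
The function $h=-\log|g'|^2$ is harmonic near the open upper side of $Q$. On
that side write $g(x+i\pi)=e^{i\theta(x)}$. The positive orientation of
$\partial Q$ runs there in the direction of decreasing $x$, so $\theta'<0$.
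Since $g''/g'=\theta''/\theta'+i\theta'$ on this side,
\[
\frac{\partial h}{\partial y}(x+i\pi)=-2\Re\frac{ig''}{g'}=2\theta'(x)<0 .
\]
By this inequality and the symmetry of $g$, for small $s\ne0$ we have
\begin{align*}
\varphi(e^{x+i(\pi+s)})&=2x+h\big(x+i(\pi-|s|)\big)\\
&=2x+\max\big\{h(x+i(\pi+s)),\ h(x+i(\pi-s))\big\},
\end{align*}
locally uniformly in $x\in(-1,1)$. The last expression is the maximum of two
harmonic functions of $x+is$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
If $f$ is holomorphic on $\Omega\setminus E$, then
\[
\int_{\Omega\setminus E}|f|^2e^{-\varphi}\,dA
=\int_\D|f\circ\Psi^{-1}|^2\,dA\ge\pi|f(1)|^2 ,
\]
with equality for constants. Constants are holomorphic on $\Omega$, and $E$
has zero area. Hence
$K_{\Omega\setminus E,\varphi}(1)=K_{\Omega,\varphi}(1)=1/\pi$.

Next consider the Hartogs domains
\[
\mathcal H=\{(z,\tau):z\in\Omega,\ |\tau|^2<e^{-\varphi(z)}\},\qquad
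\mathcal H'=\{(z,\tau)\in\mathcal H:z\notin E\}.
\]
They are bounded because $\varphi$ is bounded below, and pseudoconvex by
Lemma~\ref{lem:weight}. Their difference contains an open piece of a real
hypersurface, so it is not pluripolar. The map
$(z,\tau)\mapsto(\Psi(z),\tau/\Psi'(z))$ is a biholomorphism of $\mathcal H'$
onto $\D^2$. It has Jacobian $1$ and sends $(1,0)$ to the origin. Thus
$K_{\mathcal H'}(1,0)=\pi^{-2}$, and both domains have volume $\pi^2$.
Testing with a constant function gives
\[
\pi^{-2}\le K_{\mathcal H}(1,0)\le K_{\mathcal H'}(1,0)=\pi^{-2}.\qedhere
\]
\end{proof}

\begin{remark}
By monotonicity, equality persists if $E$ is replaced by any compact
subsegment. Products with polydiscs give examples in $\C^n$ for every $n\ge2$.
\end{remark}

\section{Zeros of dipole potentials}\label{sec:zeros}

In this section we prove Theorem~\ref{thm:zeros}. Let $H$ be a dipole
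potential with poles $A$ which vanishes at infinity. We assume that its zeros
accumulate at a point $b\in X$, and derive a contradiction. Note that
$b\notin A$.

\begin{lemma}\label{lem:arc}
There is a holomorphic coordinate $\zeta$ centered at $b$ such that, in a unit
frame,
\begin{equation}\label{eq:odd}
H(\bar\zeta)=-H(\zeta)\qquad\text{for all small }\zeta .
\end{equation}
\end{lemma}

\begin{proof}
After multiplying the frame by $i$ if necessary, we may assume that
$\Re H\not\equiv0$ near $b$. Since $H(b)=0$, in a suitable coordinate we have
$\Re H=\Re\zeta^k$ for some $k\ge1$. The zeros of $H$ therefore lie on $k$
lines through the origin, and one of these lines contains a sequence of zeros
tending to the origin. The real analytic function $\Im H$ vanishes identically
on that line near the origin. Rotate the coordinate so that this line is the
real axis, and apply the reflection principle to $\Re H$ and $\Im H$.
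\end{proof}

Let $\widetilde X$ be the universal covering surface of $X$, and
$\widetilde A$ the preimage of $A$. The pulled-back bundle has a global unit
frame, in which $H$ becomes a harmonic function on
$\widetilde X\setminus\widetilde A$. Deck transformations multiply this
function by constants of modulus one.

Now $H_z\,dz$ is a meromorphic $1$-form on $\widetilde X$, with a pole at each
point of $\widetilde A$. On the other hand $\ov{H_{\bar z}}\,dz$ is a
holomorphic $1$-form on all of $\widetilde X$. Their quotient
\[
q=\ov{H_{\bar z}}\,/\,H_z
\]
is therefore a meromorphic function on $\widetilde X$ with
\begin{equation}\label{eq:qzero}
q=0\quad\text{on }\widetilde A .
\end{equation}
Both $|H|$ and $|q|$ descend to $X$.

Lift the coordinate $\zeta$ to one sheet of $\widetilde X$. Differentiating
\eqref{eq:odd} gives $H_z(\zeta)=-H_{\bar z}(\bar\zeta)$ and
$H_{\bar z}(\zeta)=-H_z(\bar\zeta)$. Hence $q\not\equiv0$, and
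\begin{equation}\label{eq:qreflect}
q(\zeta)\,\ov{q(\bar\zeta)}=1
\end{equation}
as an identity of meromorphic functions. In view of \eqref{eq:qzero}, $q$ is
not constant.

We write $Y^*$ for a Riemann surface $Y$ with the conjugate complex structure.
For the facts about analytic sets used below, see \cite{Chirka}.

\begin{lemma}\label{lem:curve}
There is a closed analytic subset
$S\subset\widetilde X\times\widetilde X^*$ of pure dimension one which
contains the points $(\zeta,\bar\zeta)$ for all small $\zeta$, and there is a
constant $M<\infty$, such that
\begin{equation}\label{eq:onS}
|H(w)|=|H(w')|\le M\qquad\text{for all }(w,w')\in S .
\end{equation}
\end{lemma}

\begin{proof}
The map $(w,w')\mapsto\big(q(w),1/\ov{q(w')}\big)$ is holomorphic from
$\widetilde X\times\widetilde X^*$ to $\mathbb P^1\times\mathbb P^1$. Let $V$
be the preimage of the diagonal. Since $q$ is not constant, $V$ is a closed
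analytic set of pure dimension one. By \eqref{eq:qreflect} it contains the
complex curve $\zeta\mapsto(\zeta,\bar\zeta)$. Let $S$ be the irreducible
component of $V$ containing this curve, and let $R$ be the normalization of
$S$.

The surface $R$ is connected. The projections
$\pi_1,\pi_2\colon R\to\widetilde X$ are nonconstant, the first being
holomorphic and the second antiholomorphic. So the set
$R_0=\pi_1^{-1}(\widetilde A)\cup\pi_2^{-1}(\widetilde A)$ is closed and
discrete, and $H\circ\pi_1+H\circ\pi_2$ is harmonic on the connected surface
$R\setminus R_0$. By \eqref{eq:odd} this function vanishes on an open set,
hence identically. Thus $|H\circ\pi_1|=|H\circ\pi_2|$ on $R$, where we put
$|H|=+\infty$ on $\widetilde A$.

By \eqref{eq:qzero} there is a system of discs $B_0$ on which $|q|<1$. If
$(w,w')\in S$, then $|q(w)|=1/|q(w')|$, so $w$ and $w'$ cannot both lie over
$B_0$. Lemma~\ref{lem:bounded} now gives \eqref{eq:onS} with
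$M=\max_{\partial B_0}|H|$.
\end{proof}

Let $\Sigma$ be the closure of the image of $S$ in $X\times X^*$. By
continuity, \eqref{eq:onS} holds on $\Sigma$. Choose a system of discs $B$ so
small that $|H|>M$ on $\ov B$. Then
\[
\Sigma\subset(X\setminus\ov B)\times(X\setminus\ov B).
\]
Let $X_j$, $U_j$ and $u_j$ be as in \eqref{eq:uj} for this choice of $B$. The
set $\Sigma_j=\Sigma\cap(\ov{X_j}\times\ov{X_j})$ is compact.

\begin{lemma}\label{lem:max}
$|H(w)|\le u_j(w)+u_j(w')$ for all $(w,w')\in\Sigma_j$.
\end{lemma}

\begin{proof}
The function $F(w,w')=|H(w)|-u_j(w)-u_j(w')$ is continuous on $\Sigma_j$, and
is continuous and plurisubharmonic on $U_j\times U_j^*$. A point of $\Sigma_j$
that is not in $U_j\times U_j^*$ has $w\in\partial X_j$ or
$w'\in\partial X_j$. At such a point $F\le0$, by \eqref{eq:uj} and because
$|H(w)|=|H(w')|$.

Suppose that $\max_{\Sigma_j}F>0$. A noncompact Riemann surface is Stein
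\cite{Forster}, so $X$ carries a smooth strictly subharmonic function $\psi$.
For small $\eps>0$, the function
\[
F_\eps(w,w')=F(w,w')+\eps\psi(w)+\eps\psi(w')
\]
attains its maximum over $\Sigma_j$ at a point $x_0\in U_j\times U_j^*$. Take
a small coordinate ball $N=\{|x-x_0|<r\}$ with closure in $U_j\times U_j^*$.
Take $\delta>0$ so small that $\Phi(x)=F_\eps(x)-\delta|x-x_0|^2$ is
plurisubharmonic near $\ov N$. Then
\begin{equation}\label{eq:sphere}
\Phi\le\Phi(x_0)-\delta r^2\qquad\text{on }\Sigma\cap\partial N .
\end{equation}

By the definition of $\Sigma$, there is a point $\tilde x_1\in S$ whose image
$x_1$ lies in $N$ and satisfies $\Phi(x_1)>\Phi(x_0)-\delta r^2$. Let
$\widetilde N$ be the lift of $N$ that contains $\tilde x_1$. Then
$S\cap\widetilde N$ is a closed analytic curve in the ball $\widetilde N$, and
its limit points on $\partial\widetilde N$ project into
$\Sigma\cap\partial N$. The maximum principle on this curve, together with
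\eqref{eq:sphere}, gives $\Phi(x_1)\le\Phi(x_0)-\delta r^2$. This contradicts
the choice of $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $j\to\infty$ in Lemma~\ref{lem:max}. Since $H$ vanishes at infinity, we
obtain $H(w)=0$ for every $(w,w')\in\Sigma$. But $\Sigma$ contains
$(\zeta,\bar\zeta)$ for all small $\zeta$. So $H$ vanishes on a neighborhood
of $b$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
Fix a coordinate near $a$, normalize $G$ so that $G(w,z)+\log|w-z|$ is smooth
near the diagonal, and put $H(w)=\partial_zG(w,z)|_{z=a}$. This function is
harmonic on $X\setminus\{a\}$, and $H(w)-\frac1{2(w-a)}$ is harmonic near $a$.
So $H$ is a dipole potential. Since $G$ is real and symmetric, the zeros of
$H$ are exactly the points $w$ in the statement.

Let $B$ be a coordinate disc centered at $a$. For $w\notin B$ the function
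$G(w,\cdot)$ is positive and harmonic in $B$. Harnack's inequality gives
$|H(w)|\le CG(w,a)$, with $C$ independent of $w$. Let $G_j$ be Green's
function of $X_j$. The function $G(\cdot,a)-G_j(\cdot,a)$ is nonnegative and
harmonic on $X_j$, equals $G(\cdot,a)$ on $\partial X_j$, and tends to zero as
$j\to\infty$. By the maximum principle,
\[
u_j\le C\big(G(\cdot,a)-G_j(\cdot,a)\big)\to0 .
\]
Thus $H$ vanishes at infinity, and Theorem~\ref{thm:zeros} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:planar} and \ref{thm:general}}
\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $X$ is noncompact. Otherwise, delete one point of $E$ from
both $X$ and $E$. Isolated singularities of square integrable holomorphic
forms are removable, so neither norm changes, and what is left of $E$ is
closed in the new surface and nonpolar.

Write $\ell$ in the form \eqref{eq:ell}, and choose $P$ with compact support
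in $X\setminus E$. Restriction gives $\|\ell\|_X\le\|\ell\|_{X\setminus E}$.
Suppose that equality holds.

Let $\beta$ be the orthogonal projection of $\alpha$ onto the complement of
$\dbar C_c^\infty(X,L^*)$. Its coefficient in any unit frame is
antiholomorphic. By Lemma~\ref{lem:dirichlet}, $\|\beta\|=\pi\|\ell\|_X$, and
for all $v\in C_c^\infty(X,L^*)$,
\begin{equation}\label{eq:pyth}
\|\alpha+\dbar v\|^2=\|\beta\|^2+\|\alpha+\dbar v-\beta\|^2 .
\end{equation}
Apply Lemma~\ref{lem:dirichlet} with $Y=X\setminus E$. It provides sections
$v_n\in C_c^\infty(X\setminus E,L^*)$ with
$\|\alpha+\dbar v_n\|\to\|\beta\|$. By \eqref{eq:pyth},
$\dbar v_n\to\beta-\alpha$ in $L^2(X)$. By Lemma~\ref{lem:flat}, $(dv_n)$ is a
Cauchy sequence in $L^2(X)$.

Since $E$ is nonpolar, some coordinate disc $\Delta_0$ contains a compact
subset of $E$ that carries a probability measure $\nu$ with $I(\nu)<\infty$.
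Every $v_n$ vanishes on $\supp\nu$. By Lemma~\ref{lem:trace}(3), $(v_n)$ is a
Cauchy sequence in $L^2(\Delta_0)$. By \eqref{eq:chain}, it converges in
$W^{1,2}_{\rm loc}(X)$ to a section $v$. This section satisfies
$\dbar v=\beta-\alpha$, so it is smooth.

Put $H=P+v$. On $X\setminus A$ we have $\dbar H=\beta$, so $H$ is harmonic
there. Near $a_i$ we have $H=p_i+v$ and $\dbar v=\beta$, so $v$ is harmonic
across $a_i$. Thus $H$ is a dipole potential. It vanishes at infinity by
Lemma~\ref{lem:royden}.

Finally, $P$ and $v_n$ vanish on $E$. By Lemma~\ref{lem:trace}(2),
\[
\int|H|\,d\nu=\int|v-v_n|\,d\nu\le C_\nu\|v-v_n\|_{W^{1,2}(\Delta_0)}\to0 .
\]
Hence $H$ vanishes on $\supp\nu$. This compact set is infinite, because a
measure of finite energy has no atoms. That contradicts
Theorem~\ref{thm:zeros}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
If $E$ is polar, then it has zero area and every element of
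$A^2(\Omega\setminus E)$ extends holomorphically to $\Omega$
\cite{Carleson}; see also \cite[\S1.3]{Chen}. So (1) implies (2), and clearly
(2) implies (3). That (3) implies (1) is the case of
Theorem~\ref{thm:general} in which $X=\Omega$, $L$ is trivial, and $\ell$ is
evaluation at a point.
\end{proof}

\begin{remark}
The higher order extremal quantities
\[
\sup\{|f^{(k)}(a)|:\ \|f\|\le1,\ f(a)=\dots=f^{(k-1)}(a)=0\}
\]
also increase strictly when a closed nonpolar set not containing $a$ is
deleted from $\Omega$. By duality, this supremum is the least norm of a
functional $f\mapsto f^{(k)}(a)+\sum_{i<k}c_if^{(i)}(a)$. Apply
Theorem~\ref{thm:general} to a functional that is extremal for
$\Omega\setminus E$.
\end{remark}

\section{Proof of Proposition~\ref{prop:quant}}\label{sec:quant}

After a dilation we may assume that $\Omega\subset\D$. Let $L$ be trivial, let
$\ell$ be evaluation at $a$, and choose $P$ with compact support in
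$\Omega\setminus T$. Since $\Omega$ is bounded, Lemma~\ref{lem:flat} shows
that $\|\dbar v\|$ is an equivalent norm on $W_0^{1,2}(\Omega)$. So
$\|\alpha+\dbar v\|$ has a minimizer $v\in W_0^{1,2}(\Omega)$. As in
\S\ref{sec:reduction}, $v$ is smooth in $\Omega$ and $H=P+v$ is a dipole
potential. It vanishes at infinity by Lemma~\ref{lem:royden}. For compact
$E\subset T$, Lemma~\ref{lem:dirichlet} and \eqref{eq:pyth} give
\begin{equation}\label{eq:gap}
\pi^2\big(K_{\Omega\setminus E}(a)-K_\Omega(a)\big)
=\inf\{\|\dbar(u-v)\|^2:\ u\in C_c^\infty(\Omega\setminus E)\}.
\end{equation}

By Theorem~\ref{thm:zeros}, the zeros of $H$ in $T$ belong to a finite set
$\{b_1,\dots,b_m\}$, where we may take $m\ge1$, and each of them is an
isolated zero of $H$ in $\Omega$. The \L ojasiewicz inequality
\cite{BierstoneMilman} states that a real analytic function with an isolated
zero is bounded below in modulus, near that zero, by a multiple of a power of
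the distance to it. Applied to $|H|^2$, it yields $c_0>0$ and $N_0<\infty$
such that
\[
|H(w)|\ge c_0\min_i|w-b_i|^{N_0},\qquad w\in T .
\]

We may assume that $\capa(E)>0$. Let $\nu$ be the equilibrium measure of $E$,
and put $I=I(\nu)=\log(4/\capa(E))$. The kernel $\log(4/|x-y|)$ is positive on
$\D\times\D$. Hence any disc $D$ of radius $r<1$ satisfies
$\nu(D)^2\log(1/r)\le I$. Take $r=e^{-4m^2I}$. The discs of radius $r$ about
$b_1,\dots,b_m$ then have total $\nu$-measure at most $\frac12$, and therefore
\[
\int|H|\,d\nu\ge\tfrac12c_0r^{N_0}.
\]

If $u\in C_c^\infty(\Omega\setminus E)$, then $|u-v|=|H|$ on $E$. By
Lemma~\ref{lem:trace}(1),
\[
\|\dbar(u-v)\|^2\ge c_1I^{-1}r^{2N_0}\ge c_1e^{-(8m^2N_0+1)I},
\]
where $c_1>0$ does not depend on $E$ or $u$. Together with \eqref{eq:gap},
this proves the proposition with $N=8m^2N_0+1$. \qed

\end{document}
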